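\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\graph}{graph}

\begin{document}
\title[Hofer's energy and the minimal action]{An elementary proof that
Hofer's energy bounds Mather's minimal action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality between Mather's minimal action
and Hofer's energy for convex Hamiltonians on cotangent bundles. It needs
no action selector, and its topological input is Brouwer's fixed point
theorem.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to prove by elementary means that the Hofer energy
of a map generated by a convex Hamiltonian is at least its minimal action
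in the sense of Mather \cite{M}.

This inequality was found by Siburg \cite{S} for the cotangent bundle of a
torus. Its extension to other cotangent bundles is the main result of
Iturriaga and S\'anchez-Morgado \cite[Theorem 3]{IS}, and is contained in
Theorem \ref{main} below.

The earlier proofs known to us all rest on an action selector. In \cite{IS}
the selector is built from twist maps, the Conley index and a cohomological
minimax, and is then shown to depend neither on the discretization nor on
the generating Hamiltonian. Sorrentino and Viterbo \cite{SV} treat the torus
by symplectic homogenization. Monzner, Vichery and Zapolsky \cite{MVZ} treat
every closed manifold, and a somewhat larger class of Hamiltonians, by
homogenizing the spectral invariants of Lagrangian Floer homology and
identifying the result with Mather's alpha function.

Our point is that nothing has to be selected. The action of each individual
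orbit is already determined by the time one map. Hence it is enough to find,
for each $n$, one orbit segment of duration $n$ with small action. The
segment need not close up, and need not depend in any controlled way on the
Hamiltonian. A limit of Euler polygons will do.

We now fix the notation. Let $M$ be a closed connected Riemannian manifold,
$\pi:T^*M\to M$ the projection, $\lambda$ the Liouville form,
$\Omega=-d\lambda$ and $U_r=\{|p|\le r\}$. Fix $R>0$ and put
$\mS^1=\R/\Z$. As in \cite{IS}, $\cH_R$ consists of the smooth functions
$K:T^*M\times\mS^1\to\R$ that equal $\frac R2(|p|^2-1)$ where $|p|\ge1$.
The field $X_K$ is given by $\Omega(X_K,\cdot)=dK_t$. Its flow $\varphi^K_t$
preserves $U_r$ for every $r\ge1$, and so is complete. Put
\[E^+(K)=-\int_0^1\min_{U_1}K_t\,dt.\]
The \emph{energy} of the time one map $\varphi$ of an element of $\cH_R$ is
\[E(\varphi)=\inf\left\{\int_0^1\Bigl(\max_{U_1}K_t-\min_{U_1}K_t\Bigr)dt:
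K\in\cH_R,\ \varphi^K_1=\varphi\right\}.\]

Given a closed one-form $\theta$ on $M$, let
$\lambda_\theta=\lambda-\pi^*\theta$, so that $\Omega=-d\lambda_\theta$.
For an integer $n\ge1$ consider the action
\[A^n_K(x)=\int_0^n\bigl(\lambda_\theta(X_K)-K\bigr)(\varphi^K_t(x),t)\,dt.\]

\begin{theorem}\label{orbit}
For every $K\in\cH_R$, every closed one-form $\theta$ and every $n\ge1$
there is $x\in\graph\theta$ such that $A^n_K(x)\le nE^+(K)$.
\end{theorem}

Call $H\in\cH_R$ \emph{convex} if its Hessian along the fibres is positive
definite. In that case let $L$ be its Legendre transform and
$\beta_L:H_1(M,\R)\to\R$ the beta function of $L$. Averaging over the orbits
of Theorem \ref{orbit} gives the inequality.

\begin{theorem}\label{main}
Let $H\in\cH_R$ be convex and $\varphi=\varphi^H_1$. Then
$\beta_L(0)\le E^+(K)$ for every $K\in\cH_R$, convex or not, with
$\varphi^K_1=\varphi$. In particular
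\[\beta_L(0)\le E(\varphi).\]
\end{theorem}

In \cite{IS} the manifold is assumed to be orientable and to have no
nontrivial contractible closed geodesics. As in \cite{MVZ}, neither
assumption is needed here. We do not reconstruct the selector of
\cite[Theorems 1 and 2]{IS}; the proof bypasses it.

The separate ingredients are known, and our contribution is the short route
through them. Experts could also derive Theorem \ref{orbit} from the theory
of generating functions \cite{V}. Our discrete action is a crude form of
Chaperon's broken geodesics \cite{C}, and the passage from $M$ to Euclidean
space is Chekanov's trick, see \cite{B}. Lemma \ref{saddle} is a finite
dimensional case of Rabinowitz's saddle point theorem \cite{R}, proved here
with the Lyapunov--Perron formula. Lemma \ref{same} is standard, and appears
for periodic orbits in \cite{IS}. The closest precedent for the last step is
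the work of Vichery \cite{Vi}, who obtains invariant measures by averaging
long chords of $\graph\theta$ supplied by spectral invariants; see also
Polterovich \cite{P}.

Section \ref{discrete} sets up the discrete action. In section \ref{small}
we find a low critical point of it and deduce Theorem \ref{orbit}. Section
\ref{proof} contains the definition of $\beta_L$ and the proof of
Theorem \ref{main}.

\section{The discrete action}\label{discrete}

Let $G(q,p,t)$ be a smooth function with compact support on
$\R^d\times\R^d\times[0,T]$, and let $a\in\R^d$. For $N\ge1$ put $h=T/N$ and
$t_j=jh$. We take $q_0,\dots,q_{N-1},p_1,\dots,p_N\in\R^d$ as variables, set
\[p_0=0,\qquad q_N=a,\qquad w_j=(q_{j-1},p_j,t_j),\]
and define
\[W_N=\sum_{j=1}^N\bigl(p_j\cdot(q_j-q_{j-1})-hG(w_j)\bigr).\]
Differentiating in $p_j$ and in $q_{j-1}$, we see that a critical point
solves an Euler scheme for Hamilton's equations:
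\begin{equation}\label{euler}
q_j-q_{j-1}=hG_p(w_j),\quad p_j-p_{j-1}=-hG_q(w_j),\qquad 1\le j\le N.
\end{equation}
At such a point
\begin{equation}\label{value}
W_N=h\sum_{j=1}^N\bigl(p_j\cdot G_p(w_j)-G(w_j)\bigr).
\end{equation}

Since $q_N$ is fixed, the vectors
\[\xi_j=\frac{p_j+(q_j-q_{j-1})}{\sqrt2},\qquad
\eta_j=\frac{p_j-(q_j-q_{j-1})}{\sqrt2},\qquad 1\le j\le N,\]
are affine coordinates on the domain of $W_N$. In these coordinates
\begin{equation}\label{form}
W_N=\tfrac12\bigl(|\xi|^2-|\eta|^2\bigr)-b(\xi,\eta),\qquad
b=h\sum_{j=1}^NG(w_j),
\end{equation}
and for each $N$ both $b$ and $\nabla b$ are bounded.

\section{Orbits of small action}\label{small}

\begin{lemma}\label{saddle}
Let $b:\R^k\times\R^k\to\R$ be smooth and bounded, with $|\nabla b|\le C$.
Then $W=\frac12(|\xi|^2-|\eta|^2)-b(\xi,\eta)$ has a critical point at which
$W\le-\inf b$.
\end{lemma}

\begin{proof}
The field $-\nabla W=(-\xi+b_\xi,\ \eta+b_\eta)$ has linear growth, so it is
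complete. Let $u_y(s)=(\xi(s),\eta(s))$ be its trajectory with
$u_y(0)=(0,y)$. By variation of constants,
\[\xi(s)=\int_0^se^{\sigma-s}b_\xi(u_y(\sigma))\,d\sigma,\qquad
\eta(s)=e^s\Bigl(y+\int_0^se^{-\sigma}b_\eta(u_y(\sigma))\,d\sigma\Bigr).\]
The map
\[y\mapsto-\int_0^\infty e^{-\sigma}b_\eta(u_y(\sigma))\,d\sigma\]
is continuous by dominated convergence, and takes its values in the ball
$|y|\le C$. By Brouwer's theorem it has a fixed point $y$. For this $y$ we
have $\eta(s)=-\int_s^\infty e^{s-\sigma}b_\eta(u_y(\sigma))\,d\sigma$, so
$|\xi(s)|\le C$ and $|\eta(s)|\le C$ for all $s\ge0$.

Thus $W$ is bounded along this half trajectory, which gives
$\int_0^\infty|\nabla W(u_y(s))|^2ds<\infty$. Hence $u_y$ accumulates at a
critical point. Since $W$ decreases along $u_y$, the critical value is at
most $W(0,y)\le-\inf b$.
\end{proof}

\begin{proposition}\label{flat}
Let $G$ be smooth on $\R^d\times\R^d\times[0,T]$ and zero for large $|q|$.
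Suppose that
\[|G_q|\le C(1+|p|),\qquad G(q,p,t)\ge m(t),\]
where $m\le0$ is continuous. Then for every $a\in\R^d$ the system
$\dot q=G_p$, $\dot p=-G_q$ has a solution with $p(0)=0$, $q(T)=a$ and
\[\int_0^T(p\cdot\dot q-G)\,dt\le-\int_0^Tm(t)\,dt.\]
\end{proposition}

\begin{proof}
Multiply $G$ by a smooth compactly supported function of $p$ that takes
values in $[0,1]$ and equals $1$ for $|p|\le e^{CT}$. The product satisfies
the hypotheses with the same $C$ and $m$. By Gronwall's inequality its
solutions with $p(0)=0$ obey $1+|p|\le e^{CT}$, so they also solve the
original system. We may therefore assume that $G$ has compact support.

By \eqref{form} and Lemma \ref{saddle}, each $W_N$ has a critical point with
\begin{equation}\label{bound}
W_N\le-h\sum_{j=1}^Nm(t_j).
\end{equation}
Let $z_N:[0,T]\to\R^{2d}$ be the polygon with vertices $z_N(t_j)=(q_j,p_j)$.
These polygons are uniformly Lipschitz by \eqref{euler}, and hence uniformly
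bounded because $p_0=0$ and $q_N=a$. A subsequence converges uniformly to a
curve $z=(q,p)$ with $p(0)=0$ and $q(T)=a$, and along it
$\max_j|w_j-(z(t_j),t_j)|\to0$. Summing \eqref{euler} over $j\le t/h$ and
passing to the limit, we get
\[z(t)-z(0)=\int_0^t(G_p,-G_q)(z(s),s)\,ds,\]
so $z$ is a solution. Likewise the sums \eqref{value} converge to
$\int_0^T(p\cdot\dot q-G)\,dt$, and \eqref{bound} gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Let $m(t)=\min_{U_1}K_t$. Since $K$ vanishes on $\partial U_1$ and is
positive outside $U_1$, we have $m\le0$ and $K\ge m$ everywhere. Choose
$r\ge1$ with $\graph\theta\subset U_r$. Let $F=\psi K$, where
$\psi:T^*M\to[0,1]$ is smooth, compactly supported and equal to $1$ near
$U_r$. Then $F\ge m$, and the orbits of $F$ that start in $U_r$ are orbits of
$K$ with the same action.

Embed $M$ in some $\R^d$, let $\Sigma=M\times\R^d\subset T^*\R^d$, and define
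\[\iota:\Sigma\to T^*M,\qquad \iota(q,p)=(q,\ \theta_q+p|_{T_qM}).\]
This is a submersion, and $\iota^*\lambda_\theta=p\cdot dq|_\Sigma$. Hence
$\iota^*\Omega$ is the restriction to $\Sigma$ of $\Omega_0=dq\wedge dp$.
Take a smooth retraction $\tau:V\to M$ of an open neighbourhood of $M$, and a
smooth function $\chi:\R^d\to[0,1]$ with compact support in $V$ and equal to
$1$ on $M$. Put
\[G(q,p,t)=\chi(q)\,F\bigl(\iota(\tau(q),p),t\bigr),\]
extended by zero for $q\notin V$. Then $G\ge m$. Also $|G_q|\le C(1+|p|)$ for
some $C$, because $\chi$ and $F$ have compact support and $\iota$ is affine
in $p$. Proposition \ref{flat}, with $T=n$ and any $a\in M$, gives an orbit
$z=(q,p)$ of $G$ with $p(0)=0$, $z(n)\in\Sigma$ and action at most $nE^+(K)$.

For $q\in M$ the function $G$ depends on $p$ only through $p|_{T_qM}$, so
$G_p\in T_qM$. Thus $X_G$ is tangent to the closed submanifold $\Sigma$, and
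the whole orbit $z$ lies in $\Sigma$. On $\Sigma$ we have
$G_t=F_t\circ\iota$, so for every vector $v$ tangent to $\Sigma$
\[\Omega(\iota_*X_G,\iota_*v)=\Omega_0(X_G,v)=dG_t(v)=dF_t(\iota_*v).\]
As $\iota_*$ is onto, $\iota_*X_G=X_F$. Therefore $\iota\circ z$ is an orbit
of $F$. It starts at $x=\iota(q(0),0)\in\graph\theta$, so it is an orbit of
$K$, and
\[A^n_K(x)=\int_0^n(p\cdot\dot q-G)\,dt\le nE^+(K).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Write $\M(L)$ for the set of compactly supported probability measures on
$TM\times\mS^1$ that the Euler--Lagrange flow preserves. We regard one-forms
on $M$ as functions on $TM$. The rotation vector $\rho(\mu)\in H_1(M,\R)$ of
$\mu\in\M(L)$ is characterized by
$\langle[\theta],\rho(\mu)\rangle=\int\theta\,d\mu$ for all closed $\theta$,
and
\[\beta_L(\gamma)=\inf\left\{\int L\,d\mu:\mu\in\M(L),\
\rho(\mu)=\gamma\right\}.\]
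From Mather's theory \cite{M} we use only that $\beta_L$ is a finite convex
function on $H_1(M,\R)$. It therefore has a subgradient at $0$, which we
represent by a closed one-form $\theta$, fixed from now on. This means that
$\beta_L(0)\le\beta_L(\gamma)-\langle[\theta],\gamma\rangle$ for all
$\gamma$, and so
\begin{equation}\label{support}
\beta_L(0)\le\int(L-\theta)\,d\mu\qquad\text{for all }\mu\in\M(L).
\end{equation}

Let $K\in\cH_R$ satisfy $\varphi^K_1=\varphi^H_1=\varphi$.

\begin{lemma}\label{same}
$A^n_H=A^n_K$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By Cartan's formula,
\[\frac d{dt}(\varphi^K_t)^*\lambda_\theta
=(\varphi^K_t)^*d\bigl(\lambda_\theta(X_K)-K_t\bigr).\]
Integration over $[0,n]$ gives
$dA^n_K=(\varphi^n)^*\lambda_\theta-\lambda_\theta$, and the same holds for
$H$. So $A^n_H-A^n_K$ is constant on the connected manifold $T^*M$. It
vanishes outside $U_1$, where the two Hamiltonians and their orbits agree.
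\end{proof}

By Theorem \ref{orbit} and Lemma \ref{same} there are points
$x_n\in\graph\theta$ with $A^n_H(x_n)\le nE^+(K)$. Let $\nu_n$ be the image
of the normalized Lebesgue measure of $[0,n]$ under
$t\mapsto(\varphi^H_t(x_n),\,t\bmod1)$. Then
\[\int\bigl(\lambda_\theta(X_H)-H\bigr)\,d\nu_n
=\frac1nA^n_H(x_n)\le E^+(K).\]
Choose $r\ge1$ with $\graph\theta\subset U_r$. All the $\nu_n$ are carried by
the compact invariant set $U_r\times\mS^1$, so a subsequence converges weakly
to a probability measure $\nu$. This limit is invariant under the flow of
$X_H+\partial_t$. Indeed, composing a continuous function $f$ on
$U_r\times\mS^1$ with the time $s$ map changes $\int f\,d\nu_n$ by at most
$2|s|\max|f|/n$.

The Legendre map $(q,p,t)\mapsto(q,H_p(q,p,t),t)$ conjugates this flow to the
Euler--Lagrange flow, so it carries $\nu$ to a measure $\mu\in\M(L)$. It also
pulls $L-\theta$ back to $(p-\theta)(H_p)-H=\lambda_\theta(X_H)-H$.
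By \eqref{support},
\[\beta_L(0)\le\int(L-\theta)\,d\mu
=\int\bigl(\lambda_\theta(X_H)-H\bigr)\,d\nu\le E^+(K).\]
Finally $\max_{U_1}K_t\ge0$, because $K$ vanishes on $\partial U_1$. Hence
\[\beta_L(0)\le E^+(K)\le\int_0^1\Bigl(\max_{U_1}K_t-\min_{U_1}K_t\Bigr)dt,\]
and taking the infimum over $K$ gives $\beta_L(0)\le E(\varphi)$.
\qed

\begin{thebibliography}{99}

\bibitem{B} M. Brunella, \emph{On a theorem of Sikorav}, Enseign. Math.
\textbf{37} (1991), 83--87.

\bibitem{C} M. Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques
bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris
S\'er. I \textbf{298} (1984), 293--296.

\bibitem{IS} R. Iturriaga and H. S\'anchez-Morgado, \emph{A minimax selector
for a class of Hamiltonians on cotangent bundles}, Internat. J. Math.
\textbf{11} (2000), 1147--1162; arXiv:math/9911036.

\bibitem{M} J. N. Mather, \emph{Action minimizing invariant measures for
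positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991),
169--207.

\bibitem{MVZ} A. Monzner, N. Vichery and F. Zapolsky, \emph{Partial
quasi-morphisms and quasi-states on cotangent bundles, and symplectic
homogenization}, J. Mod. Dyn. \textbf{6} (2012), 205--249; arXiv:1111.0287.

\bibitem{P} L. Polterovich, \emph{Symplectic intersections and invariant
measures}, Ann. Math. Qu\'ebec \textbf{38} (2014), 81--93.

\bibitem{R} P. H. Rabinowitz, \emph{Minimax methods in critical point theory
with applications to differential equations}, CBMS Regional Conf. Ser. in
Math. \textbf{65}, Amer. Math. Soc., 1986.

\bibitem{S} K. F. Siburg, \emph{Action-minimizing measures and the geometry
of the Hamiltonian diffeomorphism group}, Duke Math. J. \textbf{92} (1998),
295--319.

\bibitem{SV} A. Sorrentino and C. Viterbo, \emph{Action minimizing properties
and distances on the group of Hamiltonian diffeomorphisms}, Geom. Topol.
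\textbf{14} (2010), 2383--2403.

\bibitem{Vi} N. Vichery, \emph{Spectral invariants towards a non-convex
Aubry--Mather theory}, arXiv:1403.2058.

\bibitem{V} C. Viterbo, \emph{Symplectic topology as the geometry of
generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\end{thebibliography}
\end{document}
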